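\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}

\begin{document}

\title[A Ricci-like condition and the spectral theorem]{Minimal surfaces with a Ricci-like condition and the spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsouri and Vlachos proved that a nonflat simply connected exceptional surface, substantial in an odd dimensional sphere and satisfying $\Delta\log(1-K)=6K$, is a direct sum of members of the associated family of a pseudoholomorphic curve in $\Sp^5$. We give a short and elementary proof. The condition on $K$ forces the shift by three steps of the harmonic sequence to be a constant unitary matrix, and the summands are the projections of the surface onto its eigenspaces. This matrix is skew-symmetric, so the assumption on the dimension is superfluous. Exceptionality is superfluous as well if the surface has a totally geodesic point, for instance if it covers a compact minimal surface of genus at least two.
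\end{abstract}

\maketitle

\section{Introduction}

A minimal surface is in general not determined by its metric, and it is a classical problem to describe all minimal surfaces, in any codimension, that share a given one. Lawson \cite{L} solved this problem in Euclidean spaces for the metrics of minimal surfaces in $\R^3$, which are characterized by the Ricci condition $\Delta\log(-K)=4K$. He also conjectured an answer in spheres for the metrics of minimal surfaces in $\Sp^3$. Vlachos \cite{V08} studied the conjecture for \emph{exceptional} surfaces, that is, minimal surfaces with holomorphic Hopf differentials of every order.

Tsouri and Vlachos \cite{TV} considered the metrics of those pseudoholomorphic curves in the nearly K\"ahler sphere $\Sp^6$ (see \cite{Br,BVW}) that lie in a totally geodesic $\Sp^5$. Where the Gaussian curvature satisfies $K<1$, these metrics are characterized \cite{EV} by the Ricci-like condition
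\[
\Delta\log(1-K)=6K. \tag{$\ast$}
\]
If $g\colon M\to\Sp^5$ is a simply connected pseudoholomorphic curve with associated family $g_\theta$, then its metric is also induced by the minimal surfaces
\[
a_1g_{\theta_1}\oplus\cdots\oplus a_mg_{\theta_m}\colon M\to\Sp^{6m-1}, \tag{$\ast\ast$}
\]
where $a_j\neq0$, $\sum a_j^2=1$ and $0\le\theta_1<\cdots<\theta_m<\pi$. The main result of \cite{TV}, Theorem 3 there, states that every nonflat simply connected exceptional surface of substantial odd codimension that satisfies $(\ast)$ has this form. Tsouri \cite{T} later applied it to surfaces that are not simply connected.

The proof in \cite{TV}, the only one known to us, compares invariants. All higher fundamental forms of the surfaces $(\ast\ast)$ are computed by a recursion with six cases. The invariants of the given surface are computed by a second induction, based on curvature identities for the higher normal bundles. The parameters $a_j,\theta_j$ are then chosen to match, and the conclusion is drawn from an existence theorem \cite{EV} and a congruence theorem \cite{V03}.

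The proof given here needs none of these steps. We show that $(\ast)$ alone yields a constant unitary matrix $U$ such that the harmonic sequence of the surface satisfies $f_{k+3}=Uf_k$. The reason is simply that a bounded sequence with periodic increments is periodic. The eigenvalues of $U$ give the angles $\theta_j$, and its eigenspaces give the summands and their weights $a_j$. Exceptionality enters only once, to show that $f_j$ and $f_k$ are orthogonal unless $j\equiv k \bmod 3$. Apart from linear algebra, we rely only on the analyticity of minimal surfaces and the fundamental theorem of submanifolds.

Two further results come at little cost. No substantial minimal surface in $\Sp^n$, with $n\ge4$ even, satisfies $(\ast)$. This was shown in \cite[Theorems 4 and 6]{TV} for certain exceptional surfaces. Moreover, compact minimal surfaces of genus at least two that satisfy $(\ast)$ are always exceptional. Thus the integral hypothesis in \cite[Theorem 5]{TV} can be dropped, which answers the question in \cite[Remark 1]{TV}.

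Our tools are not new. Harmonic sequences and their Toda equations are treated in \cite{W,BW,BPW}. The recursions for the inner products of such a sequence, and their use in proving congruence, go back to Bolton and Woodward \cite{BW}. The third order operator $f\mapsto f_3$ is familiar from the Novikov--Veselov description of minimal Lagrangian tori (cf. \cite{M}), and diagonalizing an operator on the coordinate functions is in the spirit of Bryant's treatment of flat minimal surfaces \cite{Br2}. The step that we have not seen elsewhere is the boundedness argument in Proposition \ref{shift}.

Section 2 sets up the notation, and Section 3 recalls how to recognize pseudoholomorphic curves in $\Sp^5$ from their frame equations. The matrix $U$ is constructed in Section 4. Section 5 contains the proof of the main theorem, and Section 6 the global results.

\section{Preliminaries}

Surfaces are connected and oriented. We write $\langle\cdot,\cdot\rangle$ for the complex bilinear extension of the Euclidean inner product and $(v,w)=\langle v,\bar w\rangle$ for the Hermitian product. Orthogonality of complex vectors refers to the latter.

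Let $f\colon M\to\Sp^n\subset\R^{n+1}$ be a minimal isometric immersion. In a complex coordinate $z$ with $ds^2=2e^u|dz|^2$, the map $f$ is real analytic and
\begin{equation}\label{min}
\p\pb f=-e^uf,\qquad K=-e^{-u}\p\pb u,
\end{equation}
where $\p=\p/\p z$. We always assume that $f$ is \emph{substantial}, that is, $f(M)$ spans $\R^{n+1}$, and that $n\ge3$. By the Gauss equation, $K\le1$ and $K\not\equiv1$.

If $M$ is simply connected, the \emph{associated family} consists of the minimal isometric immersions $f_\theta$, each unique up to congruence, with second fundamental form
\[
\alpha^{f_\theta}(X,Y)=T\alpha^f(J_\theta X,Y).
\]
Here $J_\theta$ is the rotation through the angle $\theta$ and $T$ is a parallel isometry between the normal bundles.

Let $W_k\subset\C^{n+1}$ be the span of the vectors $\p^jf,\pb^jf$, $0\le j\le k$, at a point. By \eqref{min}, it contains all derivatives of $f$ of order at most $k$. By analyticity, $W_k=\C^{n+1}$ for large $k$. The dimensions of these spaces are locally constant on an open dense set, whose points are called \emph{regular}.

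For $k\ge1$, let $v_k$ be the component of $\p^kf$ orthogonal to $W_{k-1}$. At regular points and for $k\ge2$, this is the value on $(\p,\dots,\p)$ of the $k$-th fundamental form. The \emph{Hopf differential} of order $k-1$ is $\langle v_k,v_k\rangle dz^{2k}$, and the \emph{curvature ellipse} of order $k-1$ is homothetic to $\{\operatorname{Re}(e^{it}v_k):t\in\R\}$. The squared semi-axes of the latter are $(|v_k|^2\pm|\langle v_k,v_k\rangle|)/2$, so constant eccentricity means that
\begin{equation}\label{ecc}
|\langle v_k,v_k\rangle|=\rho_k|v_k|^2\quad\text{for a constant }\rho_k.
\end{equation}
The surface is \emph{exceptional} if all its Hopf differentials are holomorphic or, equivalently \cite{V08}, if all its curvature ellipses except possibly the last have constant eccentricity. For completeness, the next proof includes the implication that we use.

\begin{lemma}\label{exc}
If $f$ is exceptional and $n$ is odd, then \eqref{ecc} holds for all $k\ge1$ on any coordinate disc of regular points.
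\end{lemma}

\begin{proof}
If $v_k,\bar v_k$ are linearly dependent, then $v_{k+1}=0$, since $\p\bar v_k\in W_k$. Thus $\dim W_k$, which grows from $1$ to the even number $n+1$, does so by steps of two followed by a last step of one. Hence, if $v_{k+1}=0$, then $v_k$ is a multiple of a real vector and \eqref{ecc} holds with $\rho_k=1$.

If $v_{k+1}\neq0$, then \eqref{ecc} is the second form of the definition, or conformality if $k=1$. To derive it from the first form, assume inductively that $\pb v_k\in W_{k-1}$, as is true for $k=1$. Write $\p v_k\equiv v_{k+1}+Av_k+B\bar v_k$ modulo $W_{k-1}$. Applying $\pb$ gives $\pb v_{k+1}\equiv-B\bar v_{k+1}$ modulo $W_k$, so
$0=\pb\langle v_{k+1},v_{k+1}\rangle=-2B|v_{k+1}|^2$.
Hence $B=0$ and the induction continues. Moreover, both $|\langle v_k,v_k\rangle|^2$ and $|v_k|^4$ solve $\p y=2Ay$, so their quotient, being real, is constant.
\end{proof}

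\section{Pseudoholomorphic curves in $\Sp^5$}

An immersion $g\colon M\to\Sp^6$ is \emph{pseudoholomorphic} if $g\times dg(e_1)=dg(e_2)$ for positive orthonormal frames $e_1,e_2$, where $\times$ is the cross product of the imaginary Cayley numbers. In the standard model $\R^7=\R\oplus\C^3$, we have
\begin{equation}\label{cross}
\langle x\times y,w\rangle_{\R^7}=\operatorname{Re}\det(x,y,w),\qquad x,y,w\in\C^3.
\end{equation}
The following lemma is a form of the known correspondence between pseudoholomorphic curves and minimal Legendrian surfaces in $\Sp^5\subset\C^3$ (cf. \cite{BVW,J,Lo}).

\begin{lemma}\label{leg}
Let $M$ be simply connected with a real analytic metric, given by $2e^u|dz|^2$ on a coordinate disc $D$. Let $\psi\colon M\to\C^3$ be real analytic. Suppose that on $D$ the vectors $\psi,e^{-u/2}\p\psi,e^{-u/2}\pb\psi$ form a unitary basis and that, for a constant $t\in\R$,
\begin{equation}\label{frame}
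\begin{gathered}
\p\pb\psi=-e^u\psi,\\
\p^2\psi-\p u\,\p\psi=-e^{it-u}\,\pb\psi,\qquad
\pb^2\psi-\pb u\,\pb\psi=e^{-it-u}\,\p\psi.
\end{gathered}
\end{equation}
Then the following hold:

(i) Up to a constant unimodular factor, $\psi$ is an isometric pseudoholomorphic curve in $\Sp^5$.

(ii) If $\tilde\psi$ satisfies the same hypotheses with $t+\theta$ in place of $t$, then $\tilde\psi$ is congruent to $\psi_\theta$.
\end{lemma}

\begin{proof}
(i) By \eqref{frame}, $e^{-u}\det(\psi,\p\psi,\pb\psi)$ is constant. So for positive orthonormal frames the matrix $F=(\psi,d\psi(e_1),d\psi(e_2))$ is unitary with constant determinant, and $\Delta\psi=-2\psi$. This holds on $D$, hence on $M$ by analyticity. In particular, $\psi$ is a minimal isometric immersion into $\Sp^5$. After multiplying $\psi$ by a unimodular constant, we have $\det F=1$. By \eqref{cross}, the unit vectors $\psi\times d\psi(e_1)$ and $d\psi(e_2)$ then coincide.

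(ii) The columns of $iF$ form an orthonormal frame of the normal bundle of $\psi$. The Gauss formula gives
\[
\nabla^\perp_X(i\psi)=i\,d\psi(X),\qquad
\nabla^\perp_X(i\,d\psi(Y))=i\,d\psi(\nabla_XY)-\langle X,Y\rangle i\psi,
\]
and likewise for $\tilde\psi$. Thus $T=\tilde FF^{-1}$ restricts to a parallel isometry between the normal bundles. On $D$, equations \eqref{frame} say that
\[
\alpha^\psi(X,Y)=e^{-u}(\bar\zeta\,\p\psi-\zeta\,\pb\psi),\quad\text{where }\zeta=e^{it}dz(X)dz(Y).
\]
Since $dz(J_\theta X)=e^{i\theta}dz(X)$, we get $\alpha^{\tilde\psi}(X,Y)=T\alpha^\psi(J_\theta X,Y)$. So $\tilde\psi$ and $\psi_\theta$ are congruent on $D$, hence on $M$.
\end{proof}

\section{The harmonic sequence and the Ricci-like condition}

In this section $f\colon M\to\Sp^n$ satisfies $(\ast)$ where $K<1$, but it need not be exceptional. Condition $(\ast)$ says that the metric $(1-K)^{1/3}ds^2$ is flat. So each point with $K<1$ lies in a coordinate disc $D$ on which this metric equals $2|dz|^2$. We call such a disc \emph{adapted}. On it, \eqref{min} gives
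\begin{equation}\label{tz}
1-K=e^{-3u},\qquad \p\pb u=e^{-2u}-e^u.
\end{equation}

For $k\in\Z$, we set
\[
h_k=\begin{cases}
1&\text{if }k\equiv0\bmod3,\\
e^{u}&\text{if }k\equiv1\bmod3,\\
e^{-u}&\text{if }k\equiv2\bmod3,
\end{cases}
\qquad\text{and}\qquad \gamma_k=\frac{h_k}{h_{k-1}}.
\]
Then $h_{-k}=1/h_k$ and $\gamma_{-k}=\gamma_{k+1}$, and \eqref{tz} yields $\p\pb\log h_k=\gamma_{k+1}-\gamma_k$. The \emph{harmonic sequence} $f_k\colon D\to\C^{n+1}$ is defined by
\[
f_0=f,\qquad f_{k+1}=h_k\,\p(f_k/h_k),\qquad f_{-k}=(-1)^k\bar f_k/h_k\qquad(k\ge0).
\]
Clearly $W_k$ is spanned by the $f_j$ with $|j|\le k$, and $f_k-\p^kf\in W_{k-1}$ for $k\ge1$. In particular, the sequence spans $\C^{n+1}$ at each point of $D$.

\begin{lemma}
For every $k\in\Z$, we have
\begin{equation}\label{seq}
\bar f_k=(-1)^kh_kf_{-k},\qquad
h_k\,\p(f_k/h_k)=f_{k+1},\qquad
\pb f_k=-\gamma_kf_{k-1}.
\end{equation}
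\end{lemma}

\begin{proof}
The first identity follows from the definition, and so does the second for $k\ge0$. The third holds for $k=1$ by \eqref{min}. If it holds for some $k\ge1$, then
\[
\pb f_{k+1}=h_k\,\p(\pb f_k/h_k)-(\p\pb\log h_k)f_k
=-\gamma_kf_k-(\gamma_{k+1}-\gamma_k)f_k,
\]
so it holds for $k+1$. Finally, conjugation interchanges the second identity for $k$ and the third for $-k$, which gives the remaining cases.
\end{proof}

For $d\ge0$ and $k\in\Z$, consider the functions
\[
q_{d,k}=(f_{k+d},f_k)/h_k.
\]
By \eqref{seq} and the product rule,
\begin{align}
\p q_{d,k}&=q_{d+1,k}-q_{d+1,k-1}+q_{d,k}\,\p\log(h_{k+d}/h_k),\label{dq}\\
\pb q_{d,k}&=\gamma_{k+1}\,q_{d-1,k+1}-\gamma_{k+d}\,q_{d-1,k}\qquad(d\ge1).\label{dbq}
\end{align}
In particular, $\p q_{0,k}=q_{1,k}-q_{1,k-1}$ and $\pb q_{1,k}=\gamma_{k+1}(q_{0,k+1}-q_{0,k})$. Since $|f|=1$, we have $q_{0,0}=1$ and $q_{1,0}=0$. Induction in both directions gives $q_{0,k}=1$ and $q_{1,k}=0$ for all $k$. Thus $|f_k|^2=h_k$, and the Cauchy--Schwarz inequality gives
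\begin{equation}\label{cs}
|q_{d,k}|^2\le h_{k+d}/h_k.
\end{equation}

The next proposition is the key to the paper.

\begin{proposition}\label{shift}
For all $d\ge0$ and $k\in\Z$, we have $q_{d,k+3}=q_{d,k}$. There is a constant unitary matrix $U$ such that
\[
f_{k+3}=Uf_k\quad\text{for all }k\in\Z.
\]
Moreover, $\bar U=-U^{-1}$ and $n$ is odd.
\end{proposition}

\begin{proof}
The sequence $q_{0,k}=1$ has period three in $k$. If $q_{d,k}$ has period three, then by \eqref{dq} so do the increments $q_{d+1,k}-q_{d+1,k-1}$. Hence $q_{d+1,k+3}-q_{d+1,k}$ does not depend on $k$. This difference must vanish, because at each point the sequence $q_{d+1,k}$ is bounded by \eqref{cs}.

Consequently $(f_{j+3},f_{k+3})=(f_j,f_k)$ for all $j,k$. Since the $f_k$ span $\C^{n+1}$, there is a unique unitary matrix $U$ at each point with $Uf_k=f_{k+3}$, and it depends smoothly on the point. The coefficients of the differential equations in \eqref{seq} have period three, so differentiation gives $(\p U)f_k=(\pb U)f_k=0$ for all $k$. Hence $U$ is constant.

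Conjugating $Uf_k=f_{k+3}$, we obtain $\bar Uf_{-k}=-f_{-k-3}$, that is, $\bar U=-U^{-1}$. Thus $U$ is an invertible skew-symmetric matrix, and its size $n+1$ is even.
\end{proof}

\begin{corollary}
If $n\ge4$ is even, then no substantial minimal surface in $\Sp^n$ satisfies the condition $(\ast)$.
\end{corollary}

\section{Exceptional surfaces and the main theorem}

We keep the setting of Section 4 and consider the following property.

\smallskip
\noindent$(C_d)$ \emph{The functions $q_{d,k}$, $k\in\Z$, are all equal to one constant $c_d$, and $c_d=0$ unless $d\equiv0\bmod3$.}
\smallskip

We know that $(C_0)$ holds. Most of the inductive step requires no further assumption on $f$.

\begin{lemma}\label{step}
If $(C_{d-1})$ holds, then the functions $q_{d,k}$, $k\in\Z$, are all equal to one constant $c_d$. If $d$ is odd, then $c_d=0$.
\end{lemma}

\begin{proof}
Either $c_{d-1}=0$ or $d-1\equiv0\bmod3$. In both cases, \eqref{dq} for $d-1$ shows that $c_d=q_{d,k}$ is independent of $k$, and \eqref{dbq} shows that $\pb c_d=0$. Summing \eqref{dq} over $k=1,2,3$ and using Proposition \ref{shift}, we find
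\[
3\,\p c_d=q_{d+1,3}-q_{d+1,0}=0.
\]
So $c_d$ is constant. The first identity in \eqref{seq} gives
\begin{equation}\label{bil}
\langle f_{d-k},f_k\rangle=(-1)^kq_{d,-k}=(-1)^kc_d.
\end{equation}
Comparing $k=0$ with $k=d$, we get $c_d=(-1)^dc_d$.
\end{proof}

\begin{proposition}\label{orth}
If $f$ is nonflat and exceptional, then $(C_d)$ holds for all $d\ge0$ on any adapted disc of regular points.
\end{proposition}

\begin{proof}
Assume $(C_0),\dots,(C_{d-1})$. By Lemma \ref{step}, it only remains to show that $c_d=0$ when $d=2k$ and $k\not\equiv0\bmod3$. With the notation $c_{-s}=\bar c_s$, the inductive hypothesis says that
\begin{equation}\label{gram}
(f_j,f_l)=c_{j-l}\,h_l
\end{equation}
whenever $|j-l|<2k$. Therefore $W_{k-1}$ is the orthogonal sum of the three spaces
\[
V_r=\operatorname{span}\{f_j:|j|<k,\ j\equiv r\bmod3\},\qquad r\in\Z/3\Z,
\]
and $f_k$ is orthogonal to $V_r$ unless $r\equiv k$. Thus $v_k=f_k-w$ with $w\in V_k$. Since $-k\not\equiv k$, the vector $\bar w\in V_{-k}$ is orthogonal to both $f_k$ and $w$. By \eqref{bil},
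\[
\langle v_k,v_k\rangle=\langle f_k,f_k\rangle=(-1)^kc_d.
\]
On the other hand, $|v_k|$ is the distance from $f_k$ to $V_k$. By \eqref{gram}, the Gram matrix of $f_k$ and the generators of $V_k$ is $h_k$ times a constant matrix. So $|v_k|^2=bh_k$ for a constant $b\geq0$. As $n$ is odd, Lemma \ref{exc} yields
\[
|c_d|=\rho_kb\,h_k=\rho_kb\,e^{\pm u}.
\]
If $c_d\ne0$, then $u$ is constant. Then $K$ vanishes on the disc, and on $M$ by analyticity, a contradiction.
\end{proof}

We can now prove \cite[Theorem 3]{TV}, without assuming that $n$ is odd.

\begin{theorem}\label{main}
Let $f\colon M\to\Sp^n$, $n\ge3$, be a substantial exceptional surface that is nonflat, simply connected, and satisfies $(\ast)$ where $K<1$. Then $n=6m-1$, and there are an isometric pseudoholomorphic curve $g\colon M\to\Sp^5$, positive numbers $a_1,\dots,a_m$ with $\sum a_j^2=1$, and angles $0\le\theta_1<\cdots<\theta_m<\pi$ such that
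\[
f=a_1g_{\theta_1}\oplus\cdots\oplus a_mg_{\theta_m}
\]
under a linear isometry $\R^{n+1}\cong\R^6\oplus\cdots\oplus\R^6$.
\end{theorem}

\begin{proof}
Fix an adapted disc $D$ of regular points, and let $U$ be the matrix of Proposition \ref{shift}. By Proposition \ref{orth}, \eqref{gram} holds on $D$ for all $j,l$.

Since $\bar U=-U^{-1}$, conjugation carries the $\lambda$-eigenspace of $U$ onto the $(-\lambda)$-eigenspace. So the distinct eigenvalues are $\pm e^{it_j}$, where $0\le t_1<\cdots<t_m<\pi$. Let $P_j$ be the orthogonal projection onto the eigenspace $E_j$ of $e^{it_j}$. Real vectors decompose as $x=\sum_j(P_jx+\overline{P_jx})$, and
\begin{equation}\label{iso}
x\mapsto\sqrt2\,(P_1x,\dots,P_mx)
\end{equation}
is a real linear isometry of $\R^{n+1}$ onto $E_1\oplus\cdots\oplus E_m$.

By the spectral theorem, $P_j$ is a polynomial $\sum_sp_sU^s$ in $U$. Hence
\[
(P_jf_k,P_jf_l)=(P_jf_k,f_l)=h_l\sum_sp_s\,c_{k-l+3s}.
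\]
For $k,l\in\{-1,0,1\}$, this equals $\frac12a_j^2h_l\delta_{kl}$ with a constant $a_j\ge0$. The three vectors $P_jf_{-1},P_jf_0,P_jf_1$ span $E_j$, because the $f_k$ span $\C^{n+1}$ and $P_jf_{k+3}=e^{it_j}P_jf_k$. Therefore $a_j>0$, $\dim_\C E_j=3$ and $n+1=6m$.

Consider the real analytic maps
\[
\psi_j=\frac{\sqrt2}{a_j}\,P_jf\colon M\to E_j\cong\C^3.
\]
Since $f_1=\p f$ and $f_{-1}=-e^{-u}\pb f$, we have just shown that the vectors $\psi_j,e^{-u/2}\p\psi_j,e^{-u/2}\pb\psi_j$ form a unitary basis on $D$. The identities $f_2=Uf_{-1}$ and $f_{-2}=U^{-1}f_1$ read
\[
\p^2f-\p u\,\p f=-e^{-u}U\pb f,\qquad
\pb^2f-\pb u\,\pb f=e^{-u}U^{-1}\p f.
\]
Applying $P_j$ to these and to $\p\pb f=-e^uf$, we see that $\psi_j$ satisfies \eqref{frame} with $t=t_j$. By Lemma \ref{leg}, $\psi_1$ is congruent to an isometric pseudoholomorphic curve $g$, and $\psi_j$ is congruent to $g_{\theta_j}$, where $\theta_j=t_j-t_1$. Finally, \eqref{iso} carries $f$ to $a_1\psi_1\oplus\cdots\oplus a_m\psi_m$, and $\sum a_j^2=|f|^2=1$.
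\end{proof}

\section{Global results}

A single totally geodesic point can take over the role of exceptionality.

\begin{theorem}\label{point}
Let $f\colon M\to\Sp^n$, $n\ge3$, be a substantial simply connected minimal surface that satisfies $(\ast)$ where $K<1$. If $K=1$ at some point, then the conclusion of Theorem \ref{main} holds and $f$ is exceptional.
\end{theorem}

\begin{proof}
Let $M_0$ be any component of the set $\{K<1\}$. It has a boundary point, at which $K=1$, so $u=-\frac13\log(1-K)$ is unbounded above on $M_0$. Adapted coordinates are locally related by $z\mapsto e^{i\sigma}z+z_0$, and such a change multiplies $f_k$ by $e^{-ik\sigma}$. Hence the functions $|q_{d,k}|$ are well defined on $M_0$.

Assume that $(C_{d-1})$ holds on all adapted discs in $M_0$. By Lemma \ref{step}, $|q_{d,k}|=|c_d|$ is constant on $M_0$. If $d\not\equiv0\bmod3$, then \eqref{cs} with $k=2-d$ bounds $|c_d|^2$ by $e^{-u}$ or $e^{-2u}$, so $c_d=0$. Thus $(C_d)$ holds for all $d$, and the proof of Theorem \ref{main} applies.

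The computation in the proof of Proposition \ref{orth} now gives $\langle v_k,v_k\rangle=0$ if $k\not\equiv0\bmod3$. If $k\equiv0\bmod3$, then \eqref{gram} shows that $v_k$ is a combination with constant coefficients of the $f_j$ with $j\equiv0\bmod3$. The products $\langle f_j,f_l\rangle=(-1)^lc_{j+l}$ are constant, hence so is $\langle v_k,v_k\rangle$. All Hopf differentials are therefore holomorphic.
\end{proof}

\begin{corollary}
Let $f\colon M\to\Sp^n$ be a substantial compact minimal surface of genus at least two that satisfies $(\ast)$ where $K<1$. Then $f$ is exceptional, $n\equiv5\bmod6$, and the lift of $f$ to the universal cover has the form $(\ast\ast)$.
\end{corollary}

\begin{proof}
By the Gauss--Bonnet theorem, $K\not\equiv1$, so $n\geq3$. For the same reason, $(1-K)^{1/3}ds^2$ cannot be a flat metric on all of $M$. So $K=1$ somewhere, and Theorem \ref{point} applies to the lift.
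\end{proof}

\begin{thebibliography}{99}

\bibitem{BPW} J. Bolton, F. Pedit and L. M. Woodward, \emph{Minimal surfaces and the affine Toda field model}, J. Reine Angew. Math. \textbf{459} (1995), 119--150.

\bibitem{BVW} J. Bolton, L. Vrancken and L. M. Woodward, \emph{On almost complex curves in the nearly K\"ahler 6-sphere}, Quart. J. Math. Oxford \textbf{45} (1994), 407--427.

\bibitem{BW} J. Bolton and L. M. Woodward, \emph{Congruence theorems for harmonic maps from a Riemann surface into $\C P^n$ and $S^n$}, J. London Math. Soc. \textbf{45} (1992), 363--376.

\bibitem{Br} R. L. Bryant, \emph{Submanifolds and special structures on the octonians}, J. Differential Geom. \textbf{17} (1982), 185--232.

\bibitem{Br2} R. L. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. \textbf{290} (1985), 259--271.

\bibitem{EV} J.-H. Eschenburg and Th. Vlachos, \emph{Pseudoholomorphic curves in $\Sp^6$ and $\Sp^5$}, Rev. Un. Mat. Argentina \textbf{60} (2019), 517--537.

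\bibitem{J} D. Joyce, \emph{Special Lagrangian 3-folds and integrable systems}, arXiv:math/0101249.

\bibitem{L} H. B. Lawson, \emph{Some intrinsic characterizations of minimal surfaces}, J. Analyse Math. \textbf{24} (1971), 151--161.

\bibitem{Lo} J. D. Lotay, \emph{Ruled Lagrangian submanifolds of the 6-sphere}, arXiv:0807.2084.

\bibitem{M} A. E. Mironov, \emph{The Novikov--Veselov hierarchy of equations and integrable deformations of minimal Lagrangian tori in $\C P^2$}, arXiv:math/0607700.

\bibitem{T} A.-S. Tsouri, \emph{Isometric deformations of pseudoholomorphic curves in the nearly K\"ahler sphere $\Sp^6$}, arXiv:2208.01686.

\bibitem{TV} A.-S. Tsouri and Th. Vlachos, \emph{Minimal surfaces in spheres and a Ricci-like condition}, arXiv:1912.12715.

\bibitem{V03} Th. Vlachos, \emph{Congruence of minimal surfaces and higher fundamental forms}, Manuscripta Math. \textbf{110} (2003), 77--91.

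\bibitem{V08} Th. Vlachos, \emph{Minimal surfaces, Hopf differentials and the Ricci condition}, Manuscripta Math. \textbf{126} (2008), 201--230.

\bibitem{W} J. G. Wolfson, \emph{Harmonic sequences and harmonic maps of surfaces into complex Grassmann manifolds}, J. Differential Geom. \textbf{27} (1988), 161--178.

\end{thebibliography}

\end{document}
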